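\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathfrak U}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{kor}{Corollary}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}

\begin{document}

\title[Translation functors in characteristic $p$ and at roots of unity]
{The fine structure of translation functors in positive characteristic and at roots of unity}
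\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a weight of a finite dimensional module $E$. The projection of $E_\nu\otimes v_\tau\subset E\otimes M(\tau)$ to the summands of highest weight $\tau+\nu$ depends rationally on $\tau$. For extremal $\nu$ in characteristic zero, G\"unzl found its denominator and showed that the numerator vanishes at most in codimension two. We treat all weights of all dual Weyl modules, over the integers. For the quantum group the numerator has no zeros, for any value of $q$ in any field. For the Lie algebra the same holds exactly in good characteristic, and for extremal weights it holds in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Fix a split semisimple Lie algebra $\f g=\f n^-\oplus\f h\oplus\f n$ over $\Q$. We write $R\supset R^+$ for its roots and positive roots, $\alpha_i$ for the simple roots, $P\supset P^+$ for the integral and the dominant weights, and $\mathcal W$ for the Weyl group. The invariant form has $(\alpha,\alpha)=2$ on short roots, and $w\cdot\tau=w(\tau+\rho)-\rho$.

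Let $e_\nu$ be an extremal weight vector of a simple finite dimensional module and $v_\tau$ the generator of the Verma module $M(\tau)$. To compare translation functors, G\"unzl \cite{gu} studied the component $f_\nu(\tau)$ of $e_\nu\otimes v_\tau$ with central character $\chi(\tau+\nu)$. Theorem 1 of \cite{gu} gives, in characteristic zero, a product $\delta_\nu$ of linear factors such that $\delta_\nu f_\nu$ extends to a polynomial map whose zero set has codimension $\ge2$. We determine when the zero set is empty, for arbitrary weights $\nu$, in all characteristics and at all roots of unity.

Two cases are treated side by side. In both, $X_i$ and $Y_i$ are the raising and lowering generators of an algebra $\U$, and $Y_\alpha\in\U^-$ are the root vectors of Chevalley, respectively Lusztig.
\begin{itemize}
\item {\em Classical case.} Here $\U=\U(\f g)$, the ring $A$ is a subring of $\Q$, and $S=A[\alpha_i^\vee]$ is the ring of polynomials in $\tau$. Let $\N\subset\U^-$ be the $A$-span of the ordered monomials in the $Y_\alpha$.
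\item {\em Quantum case.} Here $\U=\U_q(\f g)$ over $\Q(q)$, $A=\Z[q^{\pm1}]$, and $S=\bigoplus_{\chi\in P}Az^\chi$ is the group ring of $P$. We think of $z^\chi$ as $q^{(\tau,\chi)}$, so $K_iv_\tau=z^{\alpha_i}v_\tau$. Let $\N$ be the $A$-span of the ordered monomials in the $(q_\alpha-q_\alpha^{-1})Y_\alpha$, where $q_\alpha=q^{(\alpha,\alpha)/2}$.
\end{itemize}
Then $M=\N v_\tau\otimes_AS$ is a lattice in the generic Verma module over $\mathbb K=\Quot S$. Its fibres include the Verma modules of $\f g$ over any field, and those of the De Concini--Kac quantum group at roots of unity.

Let $\U_A$ and $\U_A^\pm$ be the forms with divided powers. A {\em lattice} $E$ is a $\U_A$-stable lattice, with free weight spaces, in a finite dimensional $\U$-module (of type $1$). The Weyl lattice $W(\lambda)$ is generated by a highest weight vector. We call $E$ {\em good} if $E^*$ has a filtration by Weyl lattices. Every finite dimensional module contains a good lattice.

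Put $V=E\otimes_AM$, graded by $P$ with $v_\tau$ in degree $0$. Over $\mathbb K$ it is a direct sum of simple Verma modules. Projecting $e\otimes v_\tau$ to those of highest weight $\tau+\nu$ defines
\[f_\nu:\ E_\nu\otimes_A\mathbb K\longrightarrow V_\nu\otimes_S\mathbb K .\]
For $\alpha\in R^+$ and $n\ge1$ set
\[H^\nu_{\alpha,n}=\la\tau+\nu+\rho,\alpha^\vee\ra+n,\qquad\text{respectively}\qquad
H^\nu_{\alpha,n}=z^{2\alpha}q^{2(\nu+\rho,\alpha)+n(\alpha,\alpha)}-1,\]
and
\[\delta_\nu=\prod_{\alpha\in R^+}\prod_{n\ge1}(H^\nu_{\alpha,n})^{\min(\rk E_\nu,\ \rk E_{\nu+n\alpha})}.\]
Recall that a prime is {\em bad} if it divides a coefficient of the highest root of a component of $R$.

\begin{theo}\label{main}
Let $\nu$ be a weight of a lattice $E$. Assume one of the following.
\begin{itemize}
\item[(a)] $E$ is good and, in the classical case, the bad primes are invertible in $A$.
\item[(b)] $E$ spans a simple module with extremal weight $\nu$.
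\end{itemize}
Then there is $C\in\End_S(E_\nu\otimes S)$ with $\det C=\delta_\nu$ such that $G=f_\nu\circ C$ maps $E_\nu\otimes S$ to $V_\nu$ and has an $S$-linear left inverse. In particular, with $d=\rk E_\nu$, the map $\delta_\nu\bigwedge^df_\nu$ is regular on $\Spec S$ and vanishes at no point.
\end{theo}

In the quantum case there is no condition on the order of $q$ or on the characteristic. In the classical case (b), $\delta_\nu$ is G\"unzl's polynomial, and $A=\Z$ gives the following.

\begin{kor}
The map $G=\delta_\nu f_\nu$ of \cite[Theorem 1]{gu} is defined over $\Z$, and its zero set is empty over every field.
\end{kor}

Call a vector {\em singular} if all $X_i^{(n)}$ with $n\ge1$ kill it. For dominant $\nu$ the map $G$ accounts for all singular vectors at every point.

\begin{theo}\label{dom}
Assume {\rm(a)} and let $\nu$ be dominant. For every commutative $S$-algebra $T$ we have $H^n(\U_A^+,V\otimes_ST)_\nu=0$ for $n>0$, and $G$ identifies $E_\nu\otimes T$ with the module of singular vectors in $V_\nu\otimes_ST$.
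\end{theo}

The condition on primes in the classical case is sharp.

\begin{theo}\label{bad}
Let $p$ be a bad prime and $A=\Z_{(p)}$. Then there are a dual Weyl lattice $E$ and a weight $\nu$ of $E$ such that any $\rk E_\nu$ singular vectors of $V_\nu$ become linearly dependent at some point of characteristic $p$.
\end{theo}

The denominator for the lowest weight goes back to Kashiwara \cite{ka1}. For $\f g$ over $\mathbb C$, Styrkas, Tarasov and Varchenko \cite{stv} defined regularizing operators for all weights and constructed them for $\f{sl}_3$. They also proved that such operators yield singular vectors without zeros. Ginzburg and Riche \cite{gr} showed that over $\mathbb C$ the singular vectors form a free $S$-module. So the classical case of Theorem \ref{main} in characteristic zero is close to known results, and our contribution concerns the remaining cases. Mudrov \cite{mu} stated the regularization problem for quantum groups. He solved it for the vector representation in types $A$--$D$, with $q$ not a root of unity.

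The classical case of Theorem \ref{dom} follows quickly from a theorem of Kumar, Lauritzen and Thomsen \cite{klt}. For $\nu=0$, vanishing theorems of this kind at roots of unity were obtained by Backelin and Kremnizer \cite{bk} and by Tanisaki \cite{ta}, with restrictions on the order. Bad primes play a role like that in Theorem \ref{bad} for stalks on the affine Grassmannian \cite{ju,mr}.

Section \ref{lat} contains preliminaries. Section \ref{fine} reduces Theorem \ref{main} to dominant weights by an integral version of the dynamical Weyl group of \cite{tv,ev}, normalized as in \cite{stv,gr}. In Section \ref{domsec} we prove Theorem \ref{dom}. In the quantum case we do so by carrying van der Kallen's filtration of the coordinate ring of a Borel subgroup \cite{vdk} over to $M$. Theorem \ref{bad} is proved in Section \ref{badsec}.

\section{\bf Lattices in $E\otimes M(\tau)$}\label{lat}

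\subsection{The action of $\U_A^+$ on $M$}
In the classical case let $\mathbf G\supset\mathbf B\supset\mathbf N$ be the simply connected Chevalley group and its subgroups belonging to $\f h\oplus\f n$ and $\f n$. Then $M=\U(\f g_A)/\U(\f g_A)\f n_A$, and $\f n$ acts on it by the adjoint action. So $M$ is a $\mathbf B$-module, and it is stable under $\U_A^+$.

In the quantum case we use the coproduct of \cite{lu},
\[X_i\mapsto X_i\otimes1+K_i\otimes X_i,\qquad Y_i\mapsto Y_i\otimes K_i^{-1}+1\otimes Y_i,\]
and write $q_i=q_{\alpha_i}$, $z_i=z^{\alpha_i}$, $\epsilon_i=q_i-q_i^{-1}$. Let $r_i$ (respectively $r_i'$) be the usual skew derivation of $\U^\pm$. It deletes each letter of index $i$ from a monomial in turn, with coefficient $q^{(\alpha_i,\beta)}$, where $\beta$ is the sum of the simple roots to the right (respectively left) of that letter. There is a nondegenerate pairing of $\U^-$ with $\U^+$ such that $\la1,1\ra=1$ and
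\begin{equation}\label{pair}
\begin{aligned}
\epsilon_i\la y,xX_i\ra&=\la r_iy,x\ra,&\qquad \epsilon_i\la y,X_ix\ra&=\la r'_iy,x\ra,\\
\epsilon_i\la yY_i,x\ra&=\la y,r_ix\ra,& \epsilon_i\la Y_iy,x\ra&=\la y,r'_ix\ra .
\end{aligned}
\end{equation}
By the orthogonality of PBW bases, $\N$ is the graded dual of $\U_A^+$; see \cite[1.2.13, 38.2, 41.1]{lu}. So we may view $\phi\in M_{-\beta}$ as an $S$-valued function on $\U^+_{A,\beta}$. Commuting $X_i$ past a monomial gives
\begin{equation}\label{act}
(X_i\phi)(x)=z_iq^{-(\alpha_i,\beta-\alpha_i)}\phi(X_ix)-z_i^{-1}\phi(xX_i).
\end{equation}

Let $\dot\U^+=\bigoplus_{\chi\in P}\U_A^+1_\chi$ be the algebra whose modules are the $P$-graded $\U_A^+$-modules. Put
\[\mathcal O=\bigoplus_{\chi,\psi\in P}\mathcal O_{\chi,\psi},\qquad
\mathcal O_{\chi,\psi}=\Hom_A(1_\psi\dot\U^+1_\chi,A)=\N_{\chi-\psi}.\]
This is a bimodule by $(u\phi u')(x)=\phi(u'xu)$. Coproduct and antipode turn a bimodule into a module by the adjoint action, for which $\mathcal O_{\chi,\psi}$ has degree $\chi-\psi$.

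\begin{lemma}\label{adj}
In the quantum case $M$ is stable under $\U_A^+$. As a graded $\U_A^+$-module it is a direct sum of copies of $\mathcal O$ with the adjoint action.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal O_{\chi,\psi}$ and $\beta=\psi-\chi$ we have $\ad(X_i)\phi=X_i\phi-q^{-(\alpha_i,\beta)}\phi X_i$. The two terms lie in $\mathcal O_{\chi+\alpha_i,\psi}$ and $\mathcal O_{\chi,\psi-\alpha_i}$. By \eqref{act} the injection
\[\mathcal O\to M,\qquad \phi\mapsto(-1)^{\hgt\beta}q^{-(2\rho,\psi)}z^{-\chi-\psi}\phi\]
commutes with the $X_i$, hence with their divided powers. The translates of its image by the $z^\eta$, for $\eta$ running through representatives of $P/2P$, have direct sum $M$.
\end{proof}

\subsection{The inverse of $f_\nu$}
Let $Z_\nu\subset V_\nu$ be the $S$-module of singular vectors. Over $\mathbb K$ the module $V$ is free over $\U^-$ on $E\otimes v_\tau$. Let $\kappa$ be the projection to $E\otimes v_\tau\cong E$ along $\sum_iY_iV$. Then $\kappa$ restricted to $Z_\nu\otimes\mathbb K$ is inverse to $f_\nu$. In particular $Z_\nu$ has rank $\rk E_\nu$.

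Let $\sigma$ be the anti-automorphism of $\U^-$ fixing the $Y_i$. For $y\in\N_{-\beta}$ the vector $\kappa(e\otimes yv_\tau)$ is $\pm\sigma(y)e$ in the classical case. In the quantum case there is an extra factor $z^{-\beta}$ and a power of $q$ depending on $\beta$. Since $\N\subset\U_A^-$, we get $\kappa(V_\nu)\subset E_\nu\otimes S$.

\begin{lemma}\label{vert}
For every homomorphism from $A$ to a field $k$, the map $\kappa$ is injective on the singular vectors of $V_\nu\otimes_Ak$.
\end{lemma}

\begin{proof}
Grade $S$ by the usual degree, respectively by $\deg z^\chi=\hgt\chi$. The map $\kappa$ does not raise this degree. So it suffices to show that the top degree part $\bar x$ of a singular vector $x\ne0$ lies in $E\otimes v_\tau\otimes S\otimes k$.

In the quantum case consider the top degree part of $X_i^{(n)}$. By \eqref{act} it is $z_i^n$ times the transpose of left multiplication by $X_i^{(n)}$ on the factor $\N$, up to powers of $q$ depending on the weights. These transposes kill $\bar x$, and their common kernel in $\N\otimes k$ is $k$.

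In the classical case the PBW symbol of $x$ is a nonzero homogeneous $\mathbf N$-equivariant map $(\f g_k/\f n_k)^*\to E\otimes k$. No coroot vanishes in $\f h_k$. So the action map $\mathbf N\times\f h_k^*\to(\f g_k/\f n_k)^*$ has bijective differential at $(1,\tau)$ for general $\tau$, and it is dominant. Hence the symbol is nonzero on $\f h_k^*$, which gives the claim.
\end{proof}

Let $\Omega$ be an algebraic closure of $\Quot A$. For $0\ne\beta\in\Z R$ let $\mathcal H^\nu_\beta$ be the set of $\Omega$-points with
\[2(\tau+\nu+\rho,\beta)+(\beta,\beta)=0,\qquad\text{respectively}\qquad z^{2\beta}q^{2(\nu+\rho,\beta)+(\beta,\beta)}=1 .\]
We write $\beta>0$ for $0\ne\beta\in\mathbb NR^+$.

\begin{lemma}\label{cas}
If $\kappa$ kills a nonzero singular vector of degree $\nu$ at an $\Omega$-point $\tau$, then $\tau\in\mathcal H^\nu_\beta$ for some $\beta>0$. For $\beta,\beta'>0$ the hypersurfaces $\mathcal H^\nu_\beta$ and $\mathcal H^\nu_{-\beta'}$ have no common component.
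\end{lemma}

\begin{proof}
The vector lies in $\sum_{\beta>0}\U^-(E_{\nu+\beta}\otimes v_\tau)$, which is filtered by the Verma modules $M(\tau+\nu+\beta)$. So one of these has a singular vector of weight $\tau+\nu$. The Casimir operator (see \cite[6.1]{lu} in the quantum case) gives the equation. A common component would force $m\beta=m'\beta'$ with $m,m'>0$, and then $m(\beta,\beta)+m'(\beta',\beta')=0$.
\end{proof}

\section{\bf The fine structure of $E\otimes M(\tau)$}\label{fine}

In this section $E$ is any lattice, and no prime need be invertible.

\subsection{Reflections}
Fix $\alpha=\alpha_i$ and $s=s_\alpha$. In the quantum case the dot action of $s$ on $S$ is $z^\chi\mapsto z^\chi(q_iz_i)^{-\la\chi,\alpha^\vee\ra}$. In the classical case read $q$, $K_i$ and $\epsilon_i$ as $1$. Put $\hat Y=\epsilon_iY_i$.

Call an $\Omega$-point $\tau$ {\em special} if $\la\tau+\rho,\alpha^\vee\ra=n$, respectively $q_iz_i=q_i^n$, for a sufficiently large integer $n$. Special points are Zariski dense. At such a point we identify $M(s\cdot\tau)$ with a submodule of $M(\tau)$ by $v_{s\cdot\tau}=\hat Y^nv_\tau$, and we put $N=n+\la\nu,\alpha^\vee\ra$.

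\begin{lemma}\label{refl}
Suppose that $Z_\nu$ is a direct summand of $V_\nu$. Then $Z_{s\nu}$ is a direct summand of $V_{s\nu}$. There is a bijection $\Xi:Z_\nu\to Z_{s\nu}$, semilinear for the dot action of $s$, such that $(\Xi x)(s\cdot\tau)=\hat Y^Nx(\tau)$ at special points.
\end{lemma}

\begin{proof}
For $y\in\U^-_{-\beta}$ put $a(y)=Y_iy-q^{(\alpha,\beta)}yY_i$. We first find a graded $A$-submodule $\N'\subset\N$, stable under the divided powers of $a$, such that
\begin{equation}\label{dec}
\N=\textstyle\bigoplus_{j\ge0}\N'\hat Y^j .
\end{equation}
In the classical case take the subalgebra generated by the $Y_\beta$ with $\beta\neq\alpha$.

In the quantum case take $\N'=\N\cap\ker r_i$. By \eqref{pair}, $\N$ is stable under multiplication by $\hat Y$ and under the divided powers of $\partial=r_i/\epsilon_i$. For $y\in\ker r_i$ we have $\partial^{(j)}(y\hat Y^j)=q_i^{j(j-1)/2}y$. This gives \eqref{dec} by induction on the largest $j$ for which $\partial^{(j)}$ does not kill a given element. The Leibniz rule shows that $a$ preserves $\ker r_i$. By \eqref{pair}, the transpose of $a$ on $\U^+_{\beta+\alpha}$ is $(r_i'-q^{(\alpha,\beta)}r_i)/\epsilon_i$. This is $q^{(\alpha,\beta)}$ times the action of $Y_i$ on the Verma module $\U^+$ of lowest weight $0$. There the lattice $\U_A^+$ is stable under the $Y_i^{(j)}$. So the divided powers of $a$ preserve $\N$, and hence $\N'$.

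Now $V$ is a direct summand of the $S$-module
\[\tilde V=E\otimes\N'\otimes A[\hat Y^{\pm1}]\otimes S .\]
Forgetting the power of $\hat Y$ identifies both $\tilde V_\nu$ and $\tilde V_{s\nu}$ with
\[L=\textstyle\bigoplus_{j\in\Z}(E\otimes\N')_{\nu+j\alpha}\otimes S.\]
This module has finite rank, because $\rk\N'_{-\beta}$ counts the partitions of $\beta$ into positive roots other than $\alpha$.

The element $\hat Y$ acts on $V$ as $T_1+T_2+T_3$. Here $T_1=\epsilon_iY_i\otimes K_i^{-1}$ and, for $y\in\N'_{-\beta}$,
\[T_2(e\otimes y\hat Y^j)=\epsilon_i\,e\otimes a(y)\hat Y^j,\qquad
T_3(e\otimes y\hat Y^j)=q^{(\alpha,\beta)}e\otimes y\hat Y^{j+1}.\]
These formulas also define operators on $\tilde V$. We have $T_3T_2=q_i^2T_2T_3$ and $T_1(T_2+T_3)=q_i^2(T_2+T_3)T_1$. For $l=1,2$ the operators $T_l^{[b]}=T_l^b/(\epsilon_i^b[b]_i!)$ preserve $\tilde V$. The denominator of the $b$-th Gaussian binomial coefficient is $\epsilon_i^b[b]_i!$ up to a unit. So two applications of the binomial formula give
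\[\hat Y^N=\sum_{b,c\ge0}p_{bc}\,T_1^{[b]}T_2^{[c]}T_3^{N-b-c},\qquad p_{00}=1,\]
where $p_{bc}$ is a polynomial over $A$ in $N$, respectively in $q_i^{\pm N}$.

On $L$ the operator $T_3$ is diagonal, with powers of $q_i$ as entries, while $T_1$ and $T_2$ lower $j$. Hence there is one $S$-linear map $\Xi':\tilde V_\nu\to\tilde V_{s\nu}$ which at each special point is $\hat Y^N$ followed by right division by $\hat Y^n$. It is triangular with units on the diagonal, so it is bijective.

Let $x\in Z_\nu$ and let $\tau$ be special. Then $\hat Y^Nx(\tau)$ is singular, and its weight takes the value $-N-1<0$ on $\alpha^\vee$. The module $E\otimes(M(\tau)/M(s\cdot\tau))$ is integrable for $X_i$ and $Y_i$, so it has no such singular vector. Thus $\hat Y^Nx(\tau)\in E\otimes M(s\cdot\tau)$.

Define $\Xi$ by $(\Xi x)(s\cdot\tau)=(\Xi'x)(\tau)$. By density, $\Xi Z_\nu\subset Z_{s\nu}$. Now $\Xi Z_\nu$ is a direct summand of $\tilde V_{s\nu}$, and it has the same rank as $Z_{s\nu}$. So the two are equal.
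\end{proof}

\subsection{Poles of $f_\nu$}

\begin{lemma}\label{det}
If $\nu$ is a weight of $E$ and $Z_\nu$ is a direct summand of $V_\nu$, then the conclusion of Theorem \ref{main} holds, and $G$ has image $Z_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{refl}, $Z_\mu$ is a direct summand for all $\mu\in\mathcal W\nu$. It is free, because finitely generated projective modules over polynomial and Laurent polynomial rings over a principal ideal domain are free (Quillen, Suslin, Swan; see \cite{sw}). Choose bases and put $d_\mu=\det(\kappa|Z_\mu)\in S$. We show that $d_\nu/\delta_\nu$ is a unit of $S$. After rescaling a basis vector, we may then take for $G$ the chosen isomorphism $E_\nu\otimes S\to Z_\nu$, and $C=\kappa G$.

First we compare $d_\mu$ with $d_{s\mu}$. At an $\Omega$-point,
\[E\otimes M(\tau)=\big(E\otimes\Omega[Y_i]v_\tau\big)\oplus\textstyle\sum_{j\ne i}\U^-Y_j\big(E\otimes M(\tau)\big).\]
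Both summands are stable under $X_i$ and $Y_i$, and $\kappa$ kills the second. At special points the inclusion of $E\otimes M(s\cdot\tau)$ respects the decomposition. So $\kappa\circ\Xi\circ f_\mu$ can be computed in rank one, separately on each simple summand of $E\otimes\Omega$ for $X_i,Y_i$.

Let $x_0,\dots,x_m$ be a weight basis of such a summand, starting from the top, with $x_r$ of weight $\mu$. Let $g_r$ be the vector killed by $X_i$ whose $x_0$-component is $x_0\otimes\hat Y^rv_\tau$. Comparing $x_0$-components gives $\Xi g_r=g_{m-r}$. With $h=\la\tau+\mu,\alpha^\vee\ra$, the projection to $\ker X_i$ along the image of $Y_i$ is
\[\sum_{j\ge0}\frac{(-1)^j\,Y_i^jX_i^{(j)}}{[h+2]_i\cdots[h+j+1]_i}.\]
When it is applied to $x_r\otimes v_\tau$, only the term $j=r$ contributes to the $x_0$-component. Hence
\begin{equation}\label{rk1}
\Xi g_r=g_{m-r},\qquad \kappa(g_r)=c_r\,H^\mu_{\alpha,1}\cdots H^\mu_{\alpha,r}\;x_r,
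\end{equation}
where $c_r$ is a unit of $S\otimes\Omega$.

The number of summands with $r\ge n$ is $\min(\rk E_\mu,\rk E_{\mu+n\alpha})$. The factors of $\delta_\mu$ belonging to the other positive roots are carried by $s$ to those of $\delta_{s\mu}$. So by \eqref{rk1} the dot action of $s$ carries the divisor of $d_\mu/\delta_\mu$ over $\Omega$ to that of $d_{s\mu}/\delta_{s\mu}$.

By Lemma \ref{cas}, the divisor of $d_\mu/\delta_\mu$ is supported on the $\mathcal H^\mu_\beta$ with $\beta>0$. Apply this to $\nu$ and to $w_0\nu$, where $w_0$ is the longest element, and use $w\cdot\mathcal H^\mu_\beta=\mathcal H^{w\mu}_{w\beta}$. The second part of Lemma \ref{cas} shows that the divisor of $d_\nu/\delta_\nu$ is zero.

Thus $d_\nu=c\,\delta_\nu$ up to a unit of $S$, with $c\in\Quot A$. Each $H^\nu_{\alpha,n}$ is primitive, so $c\in A$ by Gauss's lemma. By Lemma \ref{vert}, $c$ is nonzero in every residue field of $A$. So it is a unit.
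\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{dom}}
Let $\bar\U$ be the augmentation ideal of $\U_A^+$, and let
\[\mathcal C^n=\Hom_A(\bar\U^{\otimes n},V)_\nu\]
be the degree $\nu$ part of the normalized bar complex. It is a bounded complex of free $S$-modules of finite rank. We have $\mathcal C^0=V_\nu$ and $H^0(\mathcal C)=Z_\nu$, and $\mathcal C\otimes_ST$ computes $H^\bullet(\U_A^+,V\otimes_ST)_\nu$.

\begin{lemma}\label{van}
Assume {\rm(a)} and let $\nu$ be dominant. Then $H^n(\mathcal C)=0$ for $n>0$.
\end{lemma}

The proof occupies Section \ref{domsec}. Granting the lemma, $0\to Z_\nu\to\mathcal C^0\to\mathcal C^1\to\cdots$ is split exact. So $Z_\nu$ is a direct summand, and the sequence stays exact under every base change. With Lemma \ref{det} this proves Theorem \ref{dom}.

In case (b) we have $Z_\lambda=V_\lambda$ for the highest weight $\lambda$. So in both cases $Z_\mu$ is a direct summand for the dominant conjugate $\mu$ of $\nu$. Lemmas \ref{refl} and \ref{det} now prove Theorem \ref{main}. \qed

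\begin{bem}
Some condition on the lattice is needed. For $\f{sl}_2$ over $\Z$, $E=W(2)$ and $\nu=0$, the module $Z_0$ is generated by $\la\tau,\alpha^\vee\ra\,Yx_0\otimes v_\tau-2x_0\otimes Yv_\tau$. This vanishes at $\tau=0$ in characteristic $2$.
\end{bem}

\section{\bf Dominant weights}\label{domsec}

\subsection{Reduction to a field. The classical case}
The complex $\mathcal C$ is exact in $E$, so we may assume $E=W(\lambda)^*$. In the classical case we may then assume that $A$ is obtained from $\Z$ by inverting just the bad primes. All maximal ideals of $S$ now have finite residue fields. The top nonzero cohomology group of $\mathcal C$ is finitely generated and commutes with base change. By Nakayama's lemma it therefore suffices to prove
\begin{equation}\label{field}
H^n(\mathcal C\otimes_Ak)=0\qquad\text{for $n>0$ and every finite field $k$ over $A$.}
\end{equation}

In the classical case this group is $H^n(\mathbf B,E\otimes M\otimes k_{-\nu})$, and we may pass to $\bar k$. The $\mathbf B$-module $M\otimes k$ has an exhaustive filtration with subquotients $\Sym^m(\f g/\f b)$. In good characteristic and for dominant $\nu$, the module
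\[R^n\Ind_{\mathbf B}^{\mathbf G}\big(\Sym^m(\f g/\f b)\otimes k_{-\nu}\big)\]
vanishes for $n>0$ and has a good filtration for $n=0$ \cite[Theorems 2 and 7]{klt}. A Weyl module has no higher extensions into a module with a good filtration \cite[II.4.13]{ja}. This gives \eqref{field}.

\subsection{Demazure modules}
For the rest of this section we are in the quantum case. Let $\eta\in P^+$ and $\xi\in\mathcal W\eta$, and let $u_\xi\in W(\eta)$ be the extremal vector of weight $\xi$. We use the following known facts.
\begin{itemize}
\item[(D1)] \cite[3.2, 3.3]{ka2} The space $\U^+u_\xi$ is spanned by a subset $B(\xi)$ of the canonical basis, called a Demazure crystal. It is stable under $Y_i$ if $\la\xi,\alpha_i^\vee\ra\le0$. If $\la\xi,\alpha_i^\vee\ra>0$, then $B(s_i\xi)$ is the union of the $i$-strings meeting $B(\xi)$. Each of these lies in $B(\xi)$ or meets it in its top element only.
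\item[(D2)] \cite{li,ka3} Write $\xi'\preceq\xi$ for $B(\xi')\subset B(\xi)$. For each canonical basis element $b$ there is a least $\xi$ with $b\in B(\xi)$, namely the initial direction of its path.
\item[(D3)] \cite[27.1, 27.3]{lu} A based module has a chain of submodules, each spanned by part of the basis, whose subquotients are simple modules with their canonical bases. These bases are the components of the crystal. A tensor product of based modules is based, with basis $b\diamond b'$. This is the unique element congruent to $b\otimes b'$ modulo $q^{-1}$ and fixed by $\Theta\circ(\bar{\ }\otimes\bar{\ })$, where $\Theta\in\prod_\beta\U^-_{-\beta}\otimes\U^+_\beta$ is the quasi-$R$-matrix.
\item[(D4)] \cite{llm,jo1} For $\nu\in P^+$ the set $B(\xi)\otimes u_\nu$ meets each component of the crystal of $W(\eta)\otimes W(\nu)$ in a Demazure crystal or not at all.
\end{itemize}
With our coproduct the tensor factors are in the order opposite to Kashiwara's. Thus if $b\otimes b'$ is the top of an $i$-string, then so is $b'$.

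Fix a field $k$ over $A$. From now on a {\em module} is a $P$-graded module over $\U_A^+\otimes k$, and $\Ext$ is taken in this category. We keep the notation $W(\lambda)$ and $\mathcal O$ after base change to $k$. Let $D(\xi)$ be the module with basis $B(\xi)$, and put
\[\bar D(\xi)=D(\xi)\Big/\sum_{\xi'\prec\xi}D(\xi'),\qquad I(\xi)=\bar D(-\xi)^* .\]
The weight $\xi$ occurs once in $I(\xi)$, and all other weights are shorter. A {\em Demazure flag} is a finite filtration with subquotients of the form $D(\xi)$.

For finite dimensional $L$ we have
\begin{equation}\label{adjn}
\begin{aligned}
\Ext^\bullet(N,L\otimes N')&=\Ext^\bullet(L^*\otimes N,N'),\\
\Ext^\bullet(N,N'\otimes L^*)&=\Ext^\bullet(N\otimes L,N').
\end{aligned}
\end{equation}
Rescaling weight spaces gives $L^{**}\cong L$ and $k_\chi\otimes L\cong L\otimes k_\chi$.

\subsection{Proof of Lemma \ref{van} in the quantum case}
We need three lemmas. For $q=1$ they are due to Polo, Mathieu and van der Kallen \cite{po,ma,vdk}. Deducing Demazure flags from (D4) by means of canonical bases is an idea of Joseph \cite{jo2}.

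\begin{lemma}\label{flag}
For $\lambda,\nu\in P^+$ and $\xi\in P$, the modules $D(\xi)\otimes k_\nu$ and $W(\lambda)\otimes D(\xi)$ have Demazure flags.
\end{lemma}

\begin{lemma}\label{orth}
If $L$ is finite dimensional with all weights of length $\le|\xi|$, then $\Hom(D(\xi),L)=L_\xi$ and $\Ext^{>0}(D(\xi),L)=0$. For all $\xi,\chi\in P$, the space $\Ext^n(D(\xi),I(\chi))$ is $k$ if $n=0$ and $\xi=\chi$, and is zero otherwise.
\end{lemma}

\begin{lemma}\label{filt}
With the adjoint action, $\mathcal O$ has an exhaustive increasing filtration with subquotients $I(\xi)\otimes D(\xi)^*$, $\xi\in P$.
\end{lemma}

The bar complex commutes with the union in Lemma \ref{filt}. So by Lemma \ref{adj}, statement \eqref{field} follows once the groups
\[\Ext^n\big(k_\nu,\,W(\lambda)^*\otimes I(\xi)\otimes D(\xi)^*\big)=\Ext^n\big(W(\lambda)\otimes k_\nu\otimes D(\xi),\,I(\xi)\big)\]
vanish for $n>0$. By Lemma \ref{flag} the module $W(\lambda)\otimes k_\nu\otimes D(\xi)$ has a Demazure flag. So they vanish by Lemma \ref{orth}. \qed

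\subsection{Proof of Lemmas \ref{flag}, \ref{orth} and \ref{filt}}

\begin{proof}[Proof of Lemma \ref{flag}]
We work over $A$. Each of the two modules is a submodule of a tensor product of two Weyl lattices. Each is stable under $\Theta$: the first because $\bar\U$ kills $u_\nu$, the second because $W(\lambda)$ is stable under $\U_A^-$ and $D(\xi)$ under $\U_A^+$. So the triangular construction of $b\diamond b'$ can be carried out inside the submodule. The submodule is therefore spanned by the $b\diamond b'$ with $b\otimes b'$ in $B(\xi)\otimes u_\nu$, respectively in $B(w_0\lambda)\otimes B(\xi)$.

Intersect it with the chain of (D3). It remains to see that these two sets meet each component in a Demazure crystal or not at all. For the first set, and for the second when $\xi$ is dominant, this is (D4).

Now let $\la\xi,\alpha_i^\vee\ra>0$. The set $B(w_0\lambda)\otimes B(s_i\xi)$ is a union of $i$-strings, and by (D1) their tops lie in $B(w_0\lambda)\otimes B(\xi)$. So it is the union of the $i$-strings meeting the latter set. By (D1) this operation takes Demazure crystals to Demazure crystals. Induction finishes the proof.
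\end{proof}

\begin{proof}[Proof of Lemma \ref{orth}]
Fix $i$ for the moment. An {\em $i$-module} is a finite dimensional module with a compatible action of the $Y_i^{(n)}$, that is, a weight module for the minimal parabolic subalgebra. Let $\U_i^+$ be the $k$-span of the $X_i^{(n)}$. For $m=\la\chi,\alpha_i^\vee\ra\ge0$ let $W_i(\chi)$ be the rank one Weyl module, viewed as an $i$-module. It is the quotient of $\U_i^+$ by the $X_i^{(n)}$ with $n>m$, generated in weight $s_i\chi$. Hence
\begin{equation}\label{quot}
W_i(\chi)/k_\chi\cong W_i(\chi-\alpha_i+\rho)\otimes k_{-\rho}\qquad(m>0).
\end{equation}

{\em Step 1. For $i$-modules $L$ and $L'$ we have}
\begin{equation}\label{rho}
\Ext^\bullet(L,L'\otimes k_\rho)=0=\Ext^\bullet(L\otimes k_{-\rho},L').
\end{equation}
By \eqref{adjn} it suffices to show $\Ext^\bullet(L,k_\rho)=0$. Define the level of a weight as the sum of its coefficients at the $\alpha_j$ with $j\ne i$. The claim holds for every module whose weights all have greater level than $\rho$. We use descending induction on the lowest level of $L$. Filtering by levels and then using induction on highest weights, we may assume $L=W_i(\chi)$.

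Put $\tilde L=(\U_A^+\otimes k)\otimes_{\U_i^+}L$. By the PBW theorem $\U_A^+\otimes k$ is free over $\U_i^+$, so $\Ext^\bullet(\tilde L,k_\rho)=\Ext^\bullet_{\U_i^+}(L,k_\rho)$. Over $\U_i^+$ the module $L$ has a free resolution on whose generators $\alpha_i^\vee$ takes only the value $-m$ and values $\ge m+2$. The value $1$ does not occur, so these groups vanish.

The module $\tilde L$ is induced from the Levi to the parabolic subalgebra. So the $Y_i^{(n)}$ act on it, and each of its levels is finite dimensional. The kernel of $\tilde L\to L$ lives in higher levels. It becomes an $i$-module after the levels above that of $\rho$ are factored out. Induction now gives the claim for $L$.

{\em Step 2. The first assertion.} It suffices to treat $L=k_\chi$ with $|\chi|\le|\xi|$. If $\xi$ is dominant, then $D(\xi)=k_\xi$. A nonzero $\Ext^{>0}(k_\xi,k_\chi)$ forces $\chi-\xi>0$, hence $|\chi|>|\xi|$.

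Assume the assertion for $\xi$, let $\la\xi,\alpha_i^\vee\ra>0$, and put $\xi'=s_i\xi$. Then $D(\xi')$ is an $i$-module. Filter its $A$-form by levels and apply (D3) in rank one to each level. By (D1) and \eqref{quot}, the quotient $D(\xi')/D(\xi)$ is filtered by $i$-modules tensored with $k_{-\rho}$.

Suppose $\la\chi,\alpha_i^\vee\ra\le0$ and put $L'=W_i(-\chi)^*$. By \eqref{quot} the kernel of $L'\to k_\chi$ is an $i$-module tensored with $k_\rho$. So \eqref{rho} and the assertion for $\xi$ give
\[\Ext^\bullet(D(\xi'),k_\chi)=\Ext^\bullet(D(\xi'),L')=\Ext^\bullet(D(\xi),L')=L'_\xi,\]
concentrated in degree $0$. The only weights of $L'$ that can have length $|\xi|$ are $\chi$ and $s_i\chi$. So $L'_\xi$ is $k$ if $\chi=\xi'$, and zero otherwise.

Suppose $\la\chi,\alpha_i^\vee\ra>0$. By \eqref{rho} we have $\Ext^\bullet(D(\xi'),W_i(\chi-\rho)\otimes k_\rho)=0$. The second argument has the weight $\chi$ once, and its other weights are shorter. Induction on $|\chi|$ gives $\Ext^\bullet(D(\xi'),k_\chi)=0$.

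{\em Step 3. The second assertion.} For $|\chi|\le|\xi|$ it follows from Step 2. Let $|\chi|>|\xi|$. By \eqref{adjn} the groups in question are $\Ext^\bullet(\bar D(-\chi),D(\xi)^*)$. Step 2 gives $\Ext^\bullet(D(\psi),D(\xi)^*)=0$ for all $\psi\in\mathcal W(-\chi)$. By (D2), $D(\psi)$ has a filtration with subquotients $\bar D(\psi')$, one for each $\psi'\preceq\psi$. So the same vanishing holds for $\bar D(\psi)$, by induction along $\preceq$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{filt}]
Enumerate $P=\{\xi_1,\xi_2,\dots\}$ by increasing length and compatibly with $\preceq$. Write $D_n=D(\xi_n)$ and $I_n=I(\xi_n)$. Let $\Lambda_n$ be the quotient of $\dot\U^+\otimes k$ by the ideal generated by the $1_{\xi_m}$ with $m>n$. This algebra is finite dimensional, $D_n$ and $I_n$ are modules over it, and $\mathcal O=\bigcup_n\Lambda_n^*$.

Lemma \ref{orth} gives $D_n=\Lambda_n1_{\xi_n}$. The kernel of $D_m\to k_{\xi_m}$ is a $\Lambda_{m-1}$-module. So by Lemma \ref{orth} and induction on $m$, the space $\Ext^\bullet(k_{\xi_m},I_n)$ is zero for $m<n$, and is $k$ in degree $0$ for $m=n$. Hence $\Hom(L,I_n)=(L_{\xi_n})^*$ for finite dimensional $\Lambda_n$-modules $L$. This means $I_n=(1_{\xi_n}\Lambda_n)^*$.

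Let $L$ be a finite dimensional $\Lambda_n$-module with $\Ext^1(L,I_m)=0$ for all $m\le n$. We claim that $D_n\otimes L_{\xi_n}\to L$ is injective and that $L$ has a Demazure flag. Let $J$ be the image and $J'$ the kernel of this map, and let $m<n$. Both $L/J$ and $J'$ are $\Lambda_{n-1}$-modules. From $\Hom(J,I_m)=0$ we get $\Ext^1(L/J,I_m)=0$. By induction on $n$, the module $L/J$ has a Demazure flag, so $\Ext^2(L/J,I_m)=0$. It follows that $\Ext^1(J,I_m)=0$, and then that $\Hom(J',I_m)=0$. This holds for all $m<n$, so $J'=0$. The claim follows.

For $L=\Lambda_n$ the claim says that the bimodule $\ker(\Lambda_n\to\Lambda_{n-1})$ is $\Lambda_n1_{\xi_n}\otimes1_{\xi_n}\Lambda_n$. Its dual $\Lambda_n^*/\Lambda_{n-1}^*$, with the adjoint action, is therefore $I_n\otimes D_n^*$.
\end{proof}

\section{\bf Bad primes}\label{badsec}

We prove Theorem \ref{bad}. Suppose that $\rk E_\nu$ singular vectors stay independent at all points of characteristic $p$. Then $Z_\nu$ is locally a direct summand at those points. By Theorem \ref{main} the same is true at the points of characteristic zero. So it suffices to find $E$ and $\nu$ for which $Z_\nu$ is not a direct summand.

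Let $\lambda$ be the highest weight of $E$. If $\lambda-\nu$ is supported on a subdiagram, then $Z_\nu\subset V_\nu$ comes from that subdiagram by adjoining variables to $S$. So only the pairs
\[(B_2,2),\ (G_2,2),\ (G_2,3)\qquad\text{and}\qquad(D_4,2),\ (F_4,3),\ (E_6,3),\ (E_8,5)\]
need to be considered. In each case we assume that $Z_\nu$ is a direct summand and reach a contradiction.

\subsection{Rank two}
Let $\alpha_1$ be long and $\alpha_2$ short. Take $\lambda=n\varpi_1$, where $\varpi_1$ is the fundamental weight, and $\nu=\lambda-\gamma$ with $\gamma\in n\alpha_1+\mathbb N\alpha_2$. The lattice $E^*$ is generated over $\U_A^+$ by its lowest weight vector, with rational relations $X_1^{n+1}$ and $X_2$. So the component along $E_\lambda$ identifies $Z_\nu$ with
\[Z'=\{m\in M_{-\gamma}\mid X_2m=0\}.\]
This component is injective on singular vectors over every residue field of $S$. Hence $Z'$ is a direct summand of $M_{-\gamma}$. Let $\Pi$ be a projection onto it.

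Use \eqref{dec} with $i=2$, and put $t=\la\tau,\alpha_2^\vee\ra$. Suppose that $x\in\N'_{-\gamma}$ and $y\in\N'$ satisfy $[X_2,x]=py$ and $[X_2,y]=0$. Then $(tx-pyY_2)v_\tau\in Z'$. Applying $\Pi$ shows that $\Pi(xv_\tau)\equiv xv_\tau$ modulo $p$. Let $x'\in\N'$ be the coefficient of $Y_2^0$ in $\Pi(xv_\tau)$ at $\tau=0$. Then
\[[X_2,x']=0\qquad\text{and}\qquad x'\equiv x\pmod p .\]

For $(B_2,2)$ and $(G_2,3)$ take $x=[Y_2,Y_1]$ and $y=Y_1$. Here $\N'_{-\gamma}=Ax$, so no such $x'$ exists.

For $(G_2,2)$ put $u_j=\ad(Y_2)^jY_1/j!$, so that $[X_2,u_j]=(4-j)u_{j-1}$. Take
\[x=u_1u_2-9u_0u_3,\qquad y=u_1^2-3u_0u_2 .\]
Here $\N'_{-\gamma}$ has the basis $u_1u_2$, $u_0u_3$, $Y_\gamma$, and the kernel of $\ad X_2$ on it is $AY_\gamma$. Again no such $x'$ exists.

\subsection{The remaining cases}
Take $E=\f g_A^*$, the dual of the Weyl lattice of the highest root, and $\nu=0$. Then $E_0=P\otimes A$. Put $y_\beta=\la\tau+\rho,\beta^\vee\ra+1$. By Lemma \ref{det}, $L=\kappa(Z_0)$ is a free submodule of $P\otimes S$ with determinant $\prod_{\beta\in R^+}y_\beta$. The $\mathbf B$-linear map $\f g_A\to M$ gives an element $\phi_0\in L$ of the form $\tau+\text{constant}$.

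For simple $\alpha$, formula \eqref{rk1} shows that $\Xi$ sends $\phi\in L$ to the element $\phi'\in L$ with $\phi'(s_\alpha\cdot\tau)=J_\alpha(\tau)\phi(\tau)$, where
\[J_\alpha(\tau)\phi=\phi-(1-y_\alpha^{-1})\la\phi,\alpha^\vee\ra\alpha .\]
In particular $y_\alpha$ divides $\la\phi,\alpha^\vee\ra$. Composing along a reduced expression of $w$ gives an operator $J_w(\tau)$. Its factors involve the $y_\gamma^{-1}$ for the roots $\gamma\in R^+$ with $w\gamma\notin R^+$. If $w\beta$ is simple, then
\begin{equation}\label{div}
\la J_w\phi,w\beta^\vee\ra\in y_\beta S\qquad\text{for all }\phi\in L .
\end{equation}

Let $r\ge4$ be the rank. Let $\varpi$ be the fundamental weight with value $p$ on the highest coroot, and put $R_0=\{\beta\in R\mid\la\varpi,\beta^\vee\ra\in p\Z\}$. The extended Dynkin diagram of $R^\vee$ shows the following.
\begin{itemize}
\item $R_0$ has rank $r$, and all its components have type $A_{p-1}$.
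\item The coroots of its base $\beta_1,\dots,\beta_r\in R^+$ satisfy exactly one linear relation modulo $p$, up to a scalar.
\item The coefficients of this relation are the marks other than $p$. They are nonzero modulo $p$, and their sum $4$, $9$, $9$ or $25$ is divisible by $p$.
\end{itemize}
So in characteristic $p$ the equations $y_{\beta_1}=\dots=y_{\beta_r}=0$ define a line with direction $\varpi$. Let $(T,\f m)$ be the local ring of $S$ at the generic point of this line. Any three of the $y_{\beta_j}$ are part of a regular system of parameters of $T$. Every other $y_\gamma$ with $\gamma\in R^+$ is a unit. Indeed, for $\gamma\notin R_0$ it is nonconstant on the line. For $\gamma\in R_0$ it has the value $1-l$ there, where $2\le l\le p-1$ is the height of $\gamma$ in $R_0$.

For each $j$ choose a Weyl chamber which lies in the dominant chamber of $R_0$ and has $\beta_j^\perp$ as a wall. This gives $w_j\in\mathcal W$ such that $w_j\beta_j$ is simple and $w_j(R_0\cap R^+)\subset R^+$. Then
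\[h_j(\phi)=\la J_{w_j}\phi,w_j\beta_j^\vee\ra\]
is a linear form on $P\otimes T$. At infinity on the line $J_{w_j}$ tends to $w_j$, so $h_j$ tends to $\beta_j^\vee$. Hence any two of the $h_j$ are independent modulo $\f m$.

Consider the map
\[h=(h_j):\ P\otimes T\longrightarrow\bigoplus_{j=1}^rT/y_{\beta_j}T .\]
By \eqref{div} its kernel contains $L\otimes T$. The determinant of $L$ shows that the two agree at every prime of height one. Since $L$ is free, they are equal. So the cokernel of $h$ has projective dimension at most $2$.

The cokernel is nonzero, because modulo $\f m$ the map $h$ is a square matrix which kills $\phi_0\ne0$. Its support therefore contains a prime of height at most $2$. Such a prime contains at most two of the $y_{\beta_j}$. So $h$ is surjective at that prime, a contradiction. \qed

\section{\bf Outlook}

For non-dominant $\nu$ the fibre of $G$ need not contain all singular vectors. For example, take $\f{sl}_2$ over $\Q$, $E=W(2)\oplus W(0)$ and $\nu=-\alpha$. Then $E_\nu$ has rank one, while at $\tau=0$ there are two independent singular vectors. We have not determined these additional vectors in positive characteristic or at roots of unity.

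The proof of Lemma \ref{filt} orders the weights by length, and so it needs a positive definite form. It does not decide whether Theorem \ref{dom} holds for quantum Kac--Moody algebras at roots of unity.

\end{document}
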